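\documentclass[twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\lmax}{\mathcal{L}_{\max}}
\DeclareMathOperator{\agl}{AGL}

\begin{document}

\title{A Two-Coin Proof of the Labeling Bound for Permutation Codes
under the Infinity Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The minimal distance of a permutation code under the infinity metric
depends on how the permuted points are labeled. Tamo and Schwartz
proved that a labeling with large minimal distance exists whenever the
quotients of distinct codewords have sufficiently few cycles. Their
proof rests on a nonlinear recursion for the conditional probabilities
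of a sequence of dependent events.

We give a short proof of the same theorem, with the same constants, in
which these events are replaced by independent ones. Each point is
given two coins, of biases $p$ and $p/(1-p)$, and the constant
$p^2/(1-p)$ in the theorem is the probability that two such coins both
show heads. The argument also bounds the number of coordinates in which
the relabeled codewords are far apart.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\IEEEPARstart{R}{ank} modulation \cite{JiaMatSchBru09} represents data
in a flash memory by the relative order of the charges in a block of
cells, so that codewords are permutations. When noise can shift the
rank of every cell, but only by a small amount, the appropriate
distance is the $\ell_\infty$-metric. Codes for this metric were
constructed in \cite{TamSch10,KloLinTsaTze10}.

Renaming the points on which a code acts replaces the code by a
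conjugate. This preserves its algebraic structure, but not its minimal
distance. The search for the best conjugate, known as the
\emph{labeling problem}, was introduced by Tamo and Schwartz
\cite{TamSch12}. Its counterpart for the covering radius was later
studied in \cite{KarSch18,WeiZha19}.

The main result of \cite{TamSch12} is a lower bound on the best
achievable distance of an arbitrary code, in terms of cycle counts
(Theorem~18 of the arXiv version, to which our comparisons refer). We
know of no proof other than the original one. There, each point is sent
at random to the bottom, the middle, or the top of the range of labels.
Most of the work lies in showing that a given permutation is unlikely
to move no point from one end to the other. Consecutive steps of a
cycle share a point, and are therefore dependent. The dependence is
handled by deriving, through Bayes' rule, the recursion
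\[p_{i+1}=1-p+\frac{p(1-2p)}{p_i}\]
for certain conditional probabilities, and then bounding its solution
from below and from above.

In this note we remove that analysis. We sample the same random
partition in a different way, using two coins per point. The step
entering a point is then tested with one of its coins, and the step
leaving it with the other. No two tests share a coin, so the required
estimate is a product of probabilities of independent events.

The random partition, the labeling obtained from it, and the use of the
union bound with Hoeffding's inequality are all due to \cite{TamSch12}.
A similar union bound over cycle counts appears in the motion lemma of
Russell and Sundaram \cite{RusSun98}. Describing each sign relative to
the preceding one is the familiar passage from spins to bonds in the
Ising chain. Our contribution is the two-coin coupling of
Lemma~\ref{lem:coins}.

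Section~\ref{sec:defs} fixes the notation. Section~\ref{sec:bounds}
contains the coupling, the proof of the theorem, and two corollaries.
Section~\ref{sec:summary} closes with a brief summary.

\section{Definitions and Notations}
\label{sec:defs}

Let $S_n$ be the group of permutations of $[n]=\{1,\dots,n\}$, with
product $(fg)(u)=f(g(u))$. We write $c(f)$ for the number of cycles of
$f\in S_n$, fixed points included, and
\[d(g,h)=\max_{x\in[n]}|g(x)-h(x)|\]
for the $\ell_\infty$-distance. A \emph{code} is a set
$\cC\subseteq S_n$ with $|\cC|\geq 2$, and $d(\cC)$ is the least
distance between two of its members. A \emph{labeling} is any
$l\in S_n$, and
\[\lmax(\cC)=\max_{l\in S_n}d(l\cC l^{-1}).\]
The \emph{quotient set} of $\cC$ is
\[Q(\cC)=\{gh^{-1}: g,h\in\cC,\ g\neq h\}.\]
Sums over $Q(\cC)$ count each quotient once. For a group code, $Q(\cC)$
consists of the non-identity codewords.

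\begin{definition}
A vector $X\in\{-1,0,1\}^n$ \emph{splits} $f\in S_n$ at the point $u$
if $X_uX_{f(u)}=-1$. It splits $f$ if it does so at some point.
\end{definition}

In the language of \cite{TamSch12}, this says that $\{u:X_u=-1\}$ and
$\{u:X_u=1\}$ are $\{f\}$-neighboring sets.

For $0<p<\frac12$, let $\mu_p$ be the distribution on $\{-1,0,1\}^n$
whose coordinates are independent and equal $-1$, $1$, $0$ with
probabilities $p$, $p$, $1-2p$, respectively.

The only outside result we use is Hoeffding's inequality \cite{Hoe63}:
if $S$ is a sum of $n$ independent $\{0,1\}$-valued random variables
and $t>0$, then $P(S\geq E(S)+t)\leq e^{-2t^2/n}$.

\section{The Labeling Bound}
\label{sec:bounds}

\subsection{The Two-Coin Method}

\begin{lemma}
\label{lem:coins}
Let $f\in S_n$ and $0<p<\frac12$. If $X$ has distribution $\mu_p$, then
\[P(X\text{ does not split }f)\leq
\left(1-\frac{p^2}{1-p}\right)^{n-c(f)}.\]
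\end{lemma}

\begin{IEEEproof}
We are free to choose how $X$ is sampled. For every point, toss a red
coin with heads probability $p$ and a blue coin with heads probability
$p/(1-p)$, all $2n$ tosses being independent. Go along each cycle
$(a_1,\dots,a_k)$ of $f$ in order. On reaching $a_i$, let
$s=X_{a_{i-1}}$ if $i>1$ and this value is nonzero, and let $s=1$
otherwise. Using the two coins of $a_i$, set
\[X_{a_i}=\begin{cases}
-s & \text{if red is heads,}\\
\phantom{-}s & \text{if red is tails and blue is heads,}\\
\phantom{-}0 & \text{if both are tails.}
\end{cases}\]
Whatever the earlier values, these cases have probabilities $p$, $p$,
and $1-2p$. Hence $X$ has distribution $\mu_p$.

For $1\leq i<k$, consider the event
\begin{equation}
\label{eq:event}
\begin{gathered}
\text{the blue coin of $a_i$ and the red coin of $a_{i+1}$}\\
\text{are both heads.}
\end{gathered}
\end{equation}
When it occurs, the blue coin ensures $X_{a_i}\neq0$, and the red coin
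then gives $X_{a_{i+1}}=-X_{a_i}$. So $X$ splits $f$ at $a_i$. Over all
the cycles there are $n-c(f)$ such events, each of probability
$p^2/(1-p)$. No two of them involve the same coin, so they are
independent, and the bound follows.
\end{IEEEproof}

\begin{example}
Let $f=(1,2,3,4,5,6)$. Suppose red shows heads exactly at the points
$3$ and $5$, and blue exactly at $1$ and $4$. Then
$X=(1,0,-1,-1,1,0)$. The event \eqref{eq:event} occurs for $i=4$, and
indeed $X_4X_5=-1$.
\end{example}

The theorem of Tamo and Schwartz now follows by sorting the points
according to $X$.

\begin{theorem}
\label{th:main}
Let $\cC\subseteq S_n$ be a code, and suppose $0<p<\frac12$ and $t>0$
satisfy
\begin{equation}
\label{eq:hyp}
e^{-\frac{2t^2}{n}}
+e^{-\frac{np^2}{1-p}}\sum_{f\in Q(\cC)}e^{\frac{c(f)p^2}{1-p}}<1.
\end{equation}
Then some labeling $l\in S_n$ attains
\[\lmax(\cC)\geq d(l\cC l^{-1})\geq n+1-\lfloor 2pn+t\rfloor.\]
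\end{theorem}

\begin{IEEEproof}
Draw $X$ from $\mu_p$, and let $S$ be its number of nonzero
coordinates. Hoeffding's inequality gives
$P(S\geq 2pn+t)\leq e^{-2t^2/n}$. By Lemma~\ref{lem:coins} and
$1-x\leq e^{-x}$, a given $f$ is not split with probability at most
$e^{-(n-c(f))p^2/(1-p)}$. By \eqref{eq:hyp} and the union bound, some
$X$ has $S\leq\lfloor 2pn+t\rfloor$ and splits every $f\in Q(\cC)$.

Let $l$ number the points from $1$ to $n$ in nondecreasing order of
$X_u$. Given distinct $g,h\in\cC$, choose a point $u$ at which $X$
splits $f=gh^{-1}$. All $n-S$ points with value $0$ have labels
strictly between $l(u)$ and $l(f(u))$, so
\[|l(f(u))-l(u)|\geq n-S+1\geq n+1-\lfloor 2pn+t\rfloor.\]
Since $l(f(u))$ and $l(u)$ are the values of $lgl^{-1}$ and $lhl^{-1}$
at the coordinate $l(h^{-1}(u))$, the proof is complete.
\end{IEEEproof}

The sampling procedure in Lemma~\ref{lem:coins} depends on $f$, but the
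distribution it produces does not. The union bound uses only that
distribution.

\subsection{Consequences}

Independence gives more than a single splitting point, and this yields
an extension of Theorem~\ref{th:main}.

\begin{corollary}
Let $\cC\subseteq S_n$ be a code, $0<p<\frac12$, $t>0$, and $m$ a
positive integer. Let $Z_f$ be a binomial random variable with $n-c(f)$
trials and success probability $p^2/(1-p)$. If
\[e^{-\frac{2t^2}{n}}+\sum_{f\in Q(\cC)}P(Z_f<m)<1,\]
then for some labeling $l$, any two distinct members of $l\cC l^{-1}$
have at least $m$ coordinates in which they differ by
$n+1-\lfloor 2pn+t\rfloor$ or more.
\end{corollary}

\begin{IEEEproof}
The number of events \eqref{eq:event} that occur is distributed as
$Z_f$, and they give distinct splitting points. Thus $f$ is split at
fewer than $m$ points with probability at most $P(Z_f<m)$. Now repeat
the proof of Theorem~\ref{th:main}, noting that distinct points $u$
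give distinct coordinates $l(h^{-1}(u))$.
\end{IEEEproof}

For completeness we also derive the applications to groups given in
\cite{TamSch12}.

\begin{corollary}
\label{cor:group}
Let $\cC\subseteq S_n$ be a group code in which every non-identity
element moves at least $\delta\geq1$ points. Then
\[\lmax(\cC)\geq n+1-2n\sqrt{\frac{2\ln(2|\cC|)}{\delta}}-\sqrt{n}.\]
\end{corollary}

\begin{IEEEproof}
Put $p=\sqrt{2\ln(2|\cC|)/\delta}$ and $t=\sqrt n$. If $p\geq\frac12$,
the claimed bound is not positive and there is nothing to prove.
Otherwise, since $k-1\geq k/2$ for every cycle length $k\geq2$, we have
$n-c(f)\geq\delta/2$ for all $f\in Q(\cC)$. The left side of
\eqref{eq:hyp} is therefore at most
\[e^{-2}+|\cC|e^{-\delta p^2/2}=e^{-2}+\tfrac12<1,\]
and Theorem~\ref{th:main} applies.
\end{IEEEproof}

For a prime $n$, the group $\agl(n)$ of maps $x\mapsto ax+b \pmod n$,
$a\neq0$, has $n(n-1)$ elements, and we may take $\delta=n-1$. For
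$n\geq3$, the dihedral group $D_n$ acting on $n$ points has $2n$
elements, and we may take $\delta=n-2$. In both cases
Corollary~\ref{cor:group} gives a labeling with minimal distance
$n-O(\sqrt{n\ln n})$.

\section{Summary}
\label{sec:summary}

We reproved the general labeling bound of Tamo and Schwartz with its
hypothesis and conclusion unchanged. Generating the random partition
from two coins per point assigns an independent trial to all but one of
the steps of each cycle. This replaces the recursion of the original
proof, explains the constant $p^2/(1-p)$, and gives a binomial lower
bound on the number of coordinates in which two codewords are far
apart.

The factor $\sqrt{\ln n}$ in the bounds for $\agl(n)$ and $D_n$ comes
from the union bound, and the present argument does not decide whether
it is necessary.

\end{document}
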